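\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{algorithm}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof of the half-order accuracy\\ of algebraic Fourier reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batenkov and Yomdin proved that an algebraic procedure of Eckhoff's type, applied
to $O(M)$ Fourier coefficients of a function with piecewise smoothness of order
$2d+1$, finds the jumps with error $O(M^{-d-2})$, the jump of the $l$-th derivative
with error $O(M^{l-d-1})$, and the values between the jumps with error
$O(M^{-d-1})$. We give a short, self-contained proof of this theorem for the same
algorithm. After rescaling the frequency, the data for one jump are exact samples of
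a smooth function very close to a polynomial, and the coefficients of Eckhoff's
equation are the finite differences of this function. All the cancellations needed
then follow from the fact that a difference quotient is an average of a derivative.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a $2\pi$-periodic function $f$ is known only through finitely many of the
numbers
\[
c_k(f)=\frac1{2\pi}\int_{-\pi}^{\pi}f(x)e^{-\imath kx}\,dx .
\]
If they decay like $|k|^{-d-2}$, the partial sum $S_Mf=\sum_{|k|\le M}c_k(f)e^{\imath kx}$
approximates $f$ uniformly with error $O(M^{-d-1})$. A single jump destroys this rate.
It can be restored once the jumps are known (see the survey \cite{GS}), so the central
question is \emph{how accurately the jumps can be computed from the Fourier data.}

Concentration kernels \cite{GT} locate the jumps to first order. Eckhoff \cite{E93,E95}
obtained them as roots of algebraic equations, and Kvernadze \cite{Kv} extended this
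approach. Batenkov and Yomdin \cite{BY} combined Eckhoff's equation with a localization
step and proved convergence of arbitrarily high order, namely half the order of
smoothness. Their proof expands the equation by means of combinatorial identities,
follows its roots through two successive perturbations by Rouch\'e's theorem, and traces
further cancellations through the inverse of a Vandermonde matrix. Batenkov \cite{B} later
reached the full order with a modified, ``decimated'' algorithm, which was carried to two
variables in \cite{LYB}. The argument of \cite{B} starts from the half-order theorem and
also reuses the localization and pointwise estimates of \cite{BY}. We know of no proof of
the half-order theorem other than the original one.

Our aim is to prove that theorem, \cite[Theorem 6.1]{BY}, with very little computation.
The argument has three parts.
\begin{enumerate}
\item For one jump, the rescaled data are samples of a function $F$ which is
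$O(M^{-d-1})$-close in $C^{d+1}$ to a polynomial of degree $d$ (Lemma \ref{lem:F}).
\item After an affine change of variable, Eckhoff's polynomial is $(s-D)^{d+1}F(1)$, where
$D$ is a difference quotient. Evaluating it at $d+1$ fixed points locates all its roots
(Theorem \ref{thm:location}). Newton's interpolation formula then gives the jump magnitudes
(Theorem \ref{thm:magnitudes}).
\item Localization and the pointwise bound require only standard estimates of Fourier tails
(Theorems \ref{thm:localization} and \ref{thm:final}).
\end{enumerate}

The algorithms are those of \cite{BY}. So are the separation of the higher jumps from the
remainder, the discovery that a Laguerre polynomial governs the roots, and the outline of
part (3) and of Appendix \ref{app:prony}. Rolle's theorem was applied to the limiting
polynomial of the decimated method in \cite{B}. For a jump at a known position, the error in
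the magnitudes was studied by interpolation in \cite{BBP}. The simplification here comes
from the function $F$ and from the way it is used in part (2). No result of these papers is
assumed.

Sections \ref{sec:method} and \ref{sec:single} describe the method, and Section
\ref{sec:analysis} analyzes it for one jump. Section \ref{sec:localization} treats several
jumps, and Section \ref{sec:final} contains the main theorem. The appendices prove two
elementary lemmas on roots and the initial estimate of the jumps.

\subsection{Notation}
\begin{itemize}
\item Points $x,y,\xi$ lie on the circle $\mathbb R/2\pi\mathbb Z$, and $|x-y|$ is the
distance on it.
\item $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CY$. The constant $C$ depends only on the
parameters $d,d_1,K,J$ of Section \ref{sec:method} and on the fixed bump $g$ of Section
\ref{sec:localization}. All such constants are computable from the proofs.
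\item ``For large $M$'' means for $M\ge CH/B$, with $H\ge B$ as in \eqref{eq:apriori}.
\item Numbered references to \cite{BY} follow its arXiv version.
\end{itemize}

\section{The reconstruction method}\label{sec:method}

Let $V_l$ be the periodic function equal to
$-\frac{(2\pi)^l}{(l+1)!}B_{l+1}(\frac{x}{2\pi})$ on $(0,2\pi)$, where $B_{l+1}$ is the
Bernoulli polynomial. On that interval $V_0(x)=\frac{\pi-x}{2\pi}$ and $V_l'=V_{l-1}$, and
\begin{equation}\label{eq:V}
c_0(V_l)=0,\qquad c_k(V_l)=\frac1{2\pi}(\imath k)^{-l-1}\quad(k\ne0).
\end{equation}
Let $f$ be $d_1$ times continuously differentiable between its jumps $\xi_1,\dots,\xi_K$,
and put $A_{l,j}=f^{(l)}(\xi_j^+)-f^{(l)}(\xi_j^-)$ and $\omega_j=e^{-\imath\xi_j}$. Write
\begin{equation}\label{eq:model}
f=\Phi+\Psi,\qquad \Phi=\sum_{j=1}^K\Phi_j,\qquad
\Phi_j(x)=\sum_{l=0}^{d_1}A_{l,j}V_l(x-\xi_j),
\end{equation}
so that $\Psi$ has no jumps. We assume the a-priori bounds
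\begin{equation}\label{eq:apriori}
|\xi_i-\xi_j|\ge J\ \ (i\ne j),\qquad |A_{0,j}|\ge B,\qquad
\sum_{l=0}^{d_1}|A_{l,j}|\le H,\qquad |c_k(\Psi)|\le\frac{H}{\max(1,|k|)^{d_1+2}},
\end{equation}
where $0<J\le\pi$ and $0<B\le H$. These are the bounds of \cite{BY}, with the upper bounds
merged into one constant. The last is the bound called $R^*$ there, on which the constants
of \cite[Theorem 6.1]{BY} depend. It is a hypothesis and does not follow from piecewise
$C^{d_1}$ smoothness (see Section \ref{sec:discussion}). We include $k=0$ in it because
localization spreads the mean of $f$ over all frequencies.

Throughout, the reconstruction order $d\ge0$ is an integer with $2d+1\le d_1$.

\begin{algorithm}[{\cite[Algorithm 2.2]{BY}}]\label{alg:full}
The input is $c_k(f)$ for $|k|\le2M$.
\begin{enumerate}
\item Compute $\wt\xi_j$ and $\wt A_{0,j},\dots,\wt A_{d,j}$, for $1\le j\le K$, by
Algorithm \ref{alg:local}.
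\item With $\wt\Phi(x)=\sum_{j=1}^K\sum_{l=0}^d\wt A_{l,j}V_l(x-\wt\xi_j)$, return
$\wt f=\wt\Phi+S_M(f-\wt\Phi)$.
\end{enumerate}
\end{algorithm}

If $K=0$, the first step is void and $\wt f=S_Mf$.

\section{Recovering one jump}\label{sec:single}

Consider one jump $\xi$ with magnitudes $A_l$, and put $\omega=e^{-\imath\xi}$. By
\eqref{eq:V}, the sequence $2\pi(\imath k)^{d+1}c_k(f)$ is approximately $\omega^k$ times the
polynomial $\sum_{l\le d}A_l(\imath k)^{d-l}$. A difference of order $d+1$ annihilates this
polynomial, which suggests the following procedure.

\begin{algorithm}[{\cite[Algorithm 3.2]{BY}}]\label{alg:single}
The input consists of approximate Fourier coefficients $b_M,\dots,b_{M+d+1}$. Put
$r_k=2\pi(\imath k)^{d+1}b_k$.
\begin{enumerate}
\item Let $\wt\omega$ be the root nearest to the unit circle of
\[
q(z)=\sum_{j=0}^{d+1}(-1)^j\binom{d+1}{j}r_{M+j}\,z^{d+1-j},
\]
and put $\wt\xi=-\arg\wt\omega$.
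\item Find $\wt A_0,\dots,\wt A_d$ from the Vandermonde system
\begin{equation}\label{eq:linear}
\sum_{l=0}^d\wt A_l(\imath k)^{d-l}=r_k\,\wt\omega^{-k},\qquad k=M,\dots,M+d.
\end{equation}
\end{enumerate}
\end{algorithm}

\section{Error analysis: one jump}\label{sec:analysis}

In this section we assume only that $A_0\ne0$, that $\sum_{l\le d_1}|A_l|\le H$, and that
\begin{equation}\label{eq:data}
\Bigl|b_k-\frac{\omega^k}{2\pi}\sum_{l=0}^{d_1}A_l(\imath k)^{-l-1}\Bigr|\le HM^{-2d-3},
\qquad k=M,\dots,M+d+1.
\end{equation}
We take $B=|A_0|$ and let $M$ be large.

We work in the variable $t=k/M$. The nodes $t_j=1+j/M$, $0\le j\le d+1$, lie in $[1,2]$.
For a smooth function $u$ on $[1,2]$ put
\[
\|u\|=\max_{0\le m\le d+1}\ \max_{[1,2]}|u^{(m)}|,\qquad
Du(t)=M\bigl(u(t+1/M)-u(t)\bigr).
\]
Applying the fundamental theorem of calculus $m\le d+1$ times gives
\begin{equation}\label{eq:average}
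D^mu(1)=\int_{[0,1]^m}u^{(m)}\Bigl(1+\frac{x_1+\dots+x_m}{M}\Bigr)dx,
\qquad\text{hence}\qquad|D^mu(1)|\le\|u\|.
\end{equation}
The magnitudes we seek are encoded in the polynomial
\[
P(t)=\sum_{l=0}^dA_l(\imath M)^{-l}t^{d-l}.
\]

\begin{lem}\label{lem:F}
There is a smooth function $F=P+\rho$ on $[1,2]$ such that
\begin{equation}\label{eq:F}
r_{M+j}=(\imath M)^d\omega^{M+j}F(t_j)\quad(0\le j\le d+1),\qquad
\|\rho\|\lesssim HM^{-d-1}.
\end{equation}
In particular $\|F-A_0t^d\|\lesssim H/M$, and for large $M$ we have $|F(1)|\ge|A_0|/2$ and
$\|F\|\lesssim|A_0|$.
\end{lem}

\begin{proof}
By \eqref{eq:data},
\[
(\imath M)^{-d}\omega^{-M-j}r_{M+j}=\sum_{l=0}^{d_1}A_l(\imath M)^{-l}t_j^{d-l}+\varepsilon_j,
\qquad|\varepsilon_j|\lesssim HM^{-2d-2}.
\]
So the identity in \eqref{eq:F} holds with
\[
\rho(t)=\sum_{l=d+1}^{d_1}A_l(\imath M)^{-l}t^{d-l}
+\sum_{j=0}^{d+1}\varepsilon_j\prod_{i\ne j}\frac{t-t_i}{t_j-t_i}.
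\]
The first sum has norm $O(HM^{-d-1})$. Each product has $d+1$ factors with denominators of
size at least $1/M$, so its norm is $O(M^{d+1})$. Hence the second sum also has norm
$O(HM^{-d-1})$. The last assertions follow from $\|P-A_0t^d\|\lesssim H/M$.
\end{proof}

\subsection{The location}

Define
\begin{equation}\label{eq:Q}
Q(s)=(s-D)^{d+1}F(1)=\sum_{m=0}^{d+1}(-1)^m\binom{d+1}{m}D^mF(1)\,s^{d+1-m}.
\end{equation}
Since $F(t_j)=(1+D/M)^jF(1)$, the binomial theorem and \eqref{eq:F} give
\begin{equation}\label{eq:qQ}
q\bigl(\omega(1+s/M)\bigr)
=(\imath M)^d\omega^{M+d+1}\Bigl[\Bigl(1+\frac sM\Bigr)-\Bigl(1+\frac DM\Bigr)\Bigr]^{d+1}F(1)
=\frac{\imath^d\omega^{M+d+1}}{M}\,Q(s).
\end{equation}
Replacing $F$ by $t^d$ and $D$ by $d/dt$ in \eqref{eq:Q} produces the fixed polynomial
\begin{equation}\label{eq:L}
L(s)=\sum_{m=0}^{d}(-1)^m\binom{d+1}{m}\frac{d!}{(d-m)!}\,s^{d+1-m}.
\end{equation}
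By Lemma \ref{lem:laguerre}, its roots are real and simple: $0=\phi_0<\phi_1<\dots<\phi_d$.

\begin{thm}\label{thm:location}
For large $M$ the polynomial $q$ has $d+1$ roots $\kappa_0,\dots,\kappa_d$, and
\[
|\kappa_0-\omega|\lesssim\frac{H}{|A_0|}M^{-d-2},\qquad
\bigl|\kappa_i-\omega(1+\phi_i/M)\bigr|\lesssim\frac{H}{|A_0|}M^{-2}\quad(1\le i\le d).
\]
Algorithm \ref{alg:single} selects $\wt\omega=\kappa_0$, so that
$|\wt\xi-\xi|\lesssim\frac{H}{|A_0|}M^{-d-2}$.
\end{thm}

\begin{proof}
By \eqref{eq:average} and $\|F-A_0t^d\|\lesssim H/M$, we have
$D^mF(1)=A_0\,d(d-1)\cdots(d-m+1)+O(H/M)$ for $m\le d+1$. So the coefficients of $Q-A_0L$
are $O(H/M)$. Moreover $D^{d+1}P=0$. Therefore
\[
|Q(\phi_i)|\lesssim H/M\quad(1\le i\le d),\qquad
|Q(0)|=|D^{d+1}\rho(1)|\le\|\rho\|\lesssim HM^{-d-1}.
\]
Fix $\delta=\delta(d)>0$ such that the $\phi_i$ are at least $2\delta$ apart. For large $M$,
Lemma \ref{lem:roots} applies to the monic polynomial $Q/F(1)$ and the points $\phi_i$. It
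gives roots $s_0,\dots,s_d$ of $Q$ with
\[
|s_i-\phi_i|\lesssim\frac{|Q(\phi_i)|}{|A_0|},\qquad|s_i-\phi_i|<\delta .
\]
By \eqref{eq:qQ} the roots of $q$ are $\kappa_i=\omega(1+s_i/M)$, and both estimates follow.
Finally, $\bigl||\kappa_0|-1\bigr|<\delta/M$, whereas
$|\kappa_i|>1+(\phi_i-\delta)/M\ge1+\delta/M$ for $i\ge1$. Thus $\kappa_0$ is the root nearest
to the unit circle.
\end{proof}

\subsection{The magnitudes}

\begin{thm}\label{thm:magnitudes}
For large $M$ and $0\le l\le d$ we have $|\wt A_l-A_l|\lesssim HM^{l-d-1}$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:location} we can write $\wt\omega=\omega e^{\sigma/M}$ with
$|\sigma|\lesssim\frac{H}{|A_0|}M^{-d-1}$ and $|\sigma|\le1$. Put
$\wt P(t)=\sum_{l\le d}\wt A_l(\imath M)^{-l}t^{d-l}$. By \eqref{eq:F}, the system
\eqref{eq:linear} says that $\wt P(t_j)=e^{-\sigma t_j}F(t_j)$ for $0\le j\le d$. So
$\wt P-P$ is the polynomial of degree at most $d$ that interpolates, at $t_0,\dots,t_d$, the
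function
\[
G=(e^{-\sigma t}-1)F+\rho,\qquad
\|G\|\lesssim|\sigma|\,\|F\|+\|\rho\|\lesssim HM^{-d-1}.
\]
Newton's interpolation formula reads
\[
\wt P(t)-P(t)=\sum_{m=0}^d\frac{D^mG(1)}{m!}\prod_{i<m}(t-t_i).
\]
By \eqref{eq:average}, all coefficients of this polynomial are $O(HM^{-d-1})$. The
coefficient of $t^{d-l}$ is $(\wt A_l-A_l)(\imath M)^{-l}$.
\end{proof}

\section{Separating the jumps}\label{sec:localization}

We return to a function $f$ satisfying \eqref{eq:model} and \eqref{eq:apriori}. Fix a
periodic $C^\infty$ function $g$ with $g(x)=1$ for $|x|\le J/3$ and $g(x)=0$ for
$7J/9\le|x|\le\pi$. One example is the bump of \cite{BY}: the indicator of $[-5J/9,5J/9]$,
convolved with a mollifier supported in $[-2J/9,2J/9]$.

\begin{algorithm}[{\cite[Algorithm 5.1]{BY}}]\label{alg:local}
The input is $c_k(f)$ for $|k|\le2M$.
\begin{enumerate}
\item Compute rough locations $\wh\xi_1,\dots,\wh\xi_K$ by Prony's method (Algorithm
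\ref{alg:prony}).
\item For each $j$ put $g_j(x)=g(x-\wh\xi_j)$, and apply Algorithm \ref{alg:single} to
\[
b_k=\sum_{|m|\le2M}c_m(f)\,c_{k-m}(g_j),\qquad k=M,\dots,M+d+1.
\]
Call the output $\wt\omega_j$, $\wt\xi_j$, $\wt A_{l,j}$.
\end{enumerate}
\end{algorithm}

\begin{thm}\label{thm:localization}
For large $M$, Algorithm \ref{alg:local} is well defined, and its output, suitably numbered,
satisfies
\[
|\wt\omega_j-\omega_j|+|\wt\xi_j-\xi_j|\lesssim\frac{H}{|A_{0,j}|}M^{-d-2},\qquad
|\wt A_{l,j}-A_{l,j}|\lesssim HM^{l-d-1}\quad(0\le l\le d).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:prony}, $|\wh\xi_j-\xi_j|\le J/9$ for large $M$. Hence $g_j=1$ near
$\xi_j$ and $g_j=0$ near every other jump. Put $N=d_1+2$ and let
$M\le k\le M+d+1\le3M/2$. By the convolution theorem,
\[
b_k-c_k(\Phi_j)=c_k(g_j\Phi-\Phi_j)+\sum_{m\in\mathbb Z}c_m(\Psi)c_{k-m}(g_j)
-\sum_{|m|>2M}c_m(f)c_{k-m}(g_j).
\]
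We show that the right side is $O(HM^{-N})$.

The function $g_j\Phi-\Phi_j=(g_j-1)\Phi_j+\sum_{i\ne j}g_j\Phi_i$ is $C^\infty$, since each
term vanishes near the singular point of its second factor. Its $N$-th derivative is $O(H)$
by the Leibniz rule, so its $k$-th coefficient is $O(HM^{-N})$.

For the sums, note that $|c_p(g_j)|=|c_p(g)|\lesssim\max(1,|p|)^{-N-1}$. By
\eqref{eq:apriori}, the terms of the first sum with $|m|\ge M/2$ contribute
$O(HM^{-N})$. In all remaining terms of both sums, $|k-m|\ge M/2$ and the first factor is
$O(H)$. These contribute $O\bigl(H\sum_{|p|\ge M/2}|c_p(g)|\bigr)=O(HM^{-N})$.

As $N\ge2d+3$, condition \eqref{eq:data} holds for the $j$-th jump with $CH$ in place of $H$.
Theorems \ref{thm:location} and \ref{thm:magnitudes} now apply.
\end{proof}

\section{Accuracy of the whole reconstruction}\label{sec:final}

\begin{thm}\label{thm:final}
Let $f$ satisfy \eqref{eq:model} and \eqref{eq:apriori}, and let $2d+1\le d_1$. There is a
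constant $C=C(d,d_1,K,J,g)$ such that for all $M\ge CH/B$, Algorithm \ref{alg:full} is well
defined and its output, suitably numbered, satisfies
\begin{align*}
|\wt\xi_j-\xi_j|&\le C\,\frac HB\,M^{-d-2},\\
|\wt A_{l,j}-A_{l,j}|&\le C\,H\,M^{l-d-1}\qquad(0\le l\le d),\\
|\wt f(y)-f(y)|&\le C\,H\,M^{-d-1}.
\end{align*}
The last bound holds for every $y$ outside the short closed arcs joining $\xi_j$ to
$\wt\xi_j$. In particular, for any $r>0$ it holds at all points at distance at least $r$ from
the jumps, provided that also $M^{d+2}>CH/(Br)$.
\end{thm}

\begin{proof}
The first two bounds are contained in Theorem \ref{thm:localization}. For the third, put
$T_l=V_l-S_MV_l$. On $(0,2\pi)$ we have
\begin{equation}\label{eq:tails}
|T_l|\lesssim M^{-l},\qquad|T_l'|\lesssim M^{1-l}\qquad(0\le l\le d_1).
\end{equation}
Indeed, for $l\ge1$ the first bound follows by summing \eqref{eq:V} over $|k|>M$. For $l=0$
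it is the classical fact that $\sum_{k=1}^M k^{-1}\sin kx$ is bounded uniformly in $M$ and
$x$ \cite[Chapter II]{Z}. The second bound follows from $T_l'=T_{l-1}$ for $l\ge1$ and from
$T_0'=-\frac1{2\pi}\sum_{|k|\le M}e^{\imath kx}$.

By construction $\wt f-f=(I-S_M)(\wt\Phi-\Phi-\Psi)$. Hence
\begin{align*}
\wt f(y)-f(y)={}&\sum_{j}\sum_{l\le d}(\wt A_{l,j}-A_{l,j})\,T_l(y-\wt\xi_j)
+\sum_j\sum_{l\le d}A_{l,j}\bigl(T_l(y-\wt\xi_j)-T_l(y-\xi_j)\bigr)\\
&-\sum_j\sum_{d<l\le d_1}A_{l,j}T_l(y-\xi_j)-\sum_{|k|>M}c_k(\Psi)e^{\imath ky}.
\end{align*}
The first, third and fourth sums are $O(HM^{-d-1})$ by Theorem \ref{thm:localization},
\eqref{eq:tails} and \eqref{eq:apriori}. In the second sum, $x\mapsto T_l(y-x)$ is smooth on
the arc from $\xi_j$ to $\wt\xi_j$, because $y$ is not on that arc. By the mean value
theorem each term is at most a constant times
\[
|A_{l,j}|\,M^{1-l}\cdot\frac{H}{|A_{0,j}|}M^{-d-2}\le HM^{-d-1},
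\]
since $|A_{l,j}|M^{-l}\le|A_{0,j}|$ when $M\ge H/B$.
\end{proof}

\begin{rem}
In \cite{BY} the coefficients $c_k(\wt\Phi)$ are written with $\wt\omega_j^k$. We have read
this as $e^{-\imath k\wt\xi_j}$. If the root $\wt\omega_j$ itself is used, each coefficient
with $0<|k|\le M$ changes by $O(H^2B^{-1}M^{-d-2})$, because
$|\wt\omega_j^k-e^{-\imath k\wt\xi_j}|\lesssim|k|HB^{-1}M^{-d-2}$ and
$|\wt A_{l,j}|\lesssim H$. The pointwise bound then holds with $H^2/B$ in place of $H$.
\end{rem}

\section{Discussion}\label{sec:discussion}

Lemma \ref{lem:F} shows where half of the smoothness is spent. The jumps of order above $d$
cost nothing, since they depend smoothly on $t$. The remainder has no such regularity, and
passing a smooth function through its values at $d+2$ nodes with spacing $1/M$ costs a factor
$M^{d+1}$. A remainder of size $M^{-d_1-1}$ therefore leaves an error $M^{d-d_1}$, which is at
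most $M^{-d-1}$ exactly when $d_1\ge2d+1$. The decimated algorithm of \cite{B} avoids this
loss by keeping the nodes a fixed distance apart in $t$. We have not reproved its analysis,
but Theorem \ref{thm:final} supplies the initial approximation that it needs.

The decay condition on $c_k(\Psi)$ in \eqref{eq:apriori} cannot be replaced by continuity of
$d_1$ derivatives, even for one jump. Take $d=0$, $d_1=1$ and
$f(x)=V_0(x)+\sum_{n\ge1}8^{-n}\cos4^nx$, which is $C^1$ apart from its jump at $\xi=0$. For
$M=4^n$ and $b_k=c_k(f)$ we get $r_M=1+\pi\imath M^{-1/2}$ and $r_{M+1}=1$. Algorithm
\ref{alg:single} then returns $\wt\xi=\arctan(\pi M^{-1/2})$, which is not $O(M^{-2})$.

\begin{thebibliography}{99}

\bibitem{BBP} A.~Barkhudaryan, R.~Barkhudaryan and A.~Poghosyan, Asymptotic behavior of
Eckhoff's method for Fourier series convergence acceleration, \emph{Anal. Theory Appl.} 23
(2007), 228--242.

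\bibitem{B} D.~Batenkov, Complete algebraic reconstruction of piecewise-smooth functions from
Fourier data, \emph{Math. Comp.} 84 (2015), 2329--2350; arXiv:1211.0680.

\bibitem{BY} D.~Batenkov and Y.~Yomdin, Algebraic Fourier reconstruction of piecewise smooth
functions, \emph{Math. Comp.} 81 (2012), 277--318; arXiv:1005.1884.

\bibitem{E93} K.~S.~Eckhoff, Accurate and efficient reconstruction of discontinuous functions
from truncated series expansions, \emph{Math. Comp.} 61 (1993), 745--763.

\bibitem{E95} K.~S.~Eckhoff, Accurate reconstructions of functions of finite regularity from
truncated Fourier series expansions, \emph{Math. Comp.} 64 (1995), 671--690.

\bibitem{GT} A.~Gelb and E.~Tadmor, Detection of edges in spectral data, \emph{Appl. Comput.
Harmon. Anal.} 7 (1999), 101--135.

\bibitem{GS} D.~Gottlieb and C.-W.~Shu, On the Gibbs phenomenon and its resolution,
\emph{SIAM Rev.} 39 (1997), 644--668.

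\bibitem{Kv} G.~Kvernadze, Approximating the jump discontinuities of a function by its
Fourier--Jacobi coefficients, \emph{Math. Comp.} 73 (2004), 731--751.

\bibitem{LYB} M.~Levinov, Y.~Yomdin and D.~Batenkov, Algebraic reconstruction of
piecewise-smooth functions of two variables from Fourier data, arXiv:2503.02254.

\bibitem{O} A.~M.~Ostrowski, \emph{Solution of Equations and Systems of Equations}, Academic
Press, 1960.

\bibitem{Z} A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, Cambridge University Press, 1959.

\end{thebibliography}

\appendix

\section{Two lemmas on roots}

Both lemmas are classical in substance. The first rests on the observation behind Ostrowski's
bound for the continuity of roots \cite{O}.

\begin{lem}\label{lem:roots}
Let $x_1,\dots,x_n\in\mathbb C$ be at least $2\delta$ apart, and let $p$ be a monic
polynomial of degree $n$ with $|p(x_i)|<\delta^n$ for all $i$. Then the roots $y_i$ of $p$
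can be numbered so that $|y_i-x_i|\le\delta^{1-n}|p(x_i)|<\delta$.
\end{lem}

\begin{proof}
The number $|p(x_i)|$ is the product of the distances from $x_i$ to the $n$ roots. So the
open disc of radius $\delta$ about $x_i$ contains a root. These $n$ discs are disjoint, so
each contains exactly one root $y_i$. The other $n-1$ factors of the product are then at
least $\delta$.
\end{proof}

\begin{lem}\label{lem:laguerre}
The polynomial $L$ of \eqref{eq:L} has a simple root at $0$ and $d$ simple positive roots.
\end{lem}

\begin{proof}
Let $w(s)=s^de^{-s}$. The Leibniz rule gives the Rodrigues formula
$L(s)=(-1)^{d+1}s\,e^sw^{(d+1)}(s)$. Every derivative of $w$ vanishes at $+\infty$, and
$w^{(m)}(0)=0$ for $m<d$. By Rolle's theorem and induction, $w^{(m)}$ has at least $m$
distinct positive zeros for $m\le d$. One more application, to the $d$ zeros of $w^{(d)}$ and
$+\infty$, gives $d$ distinct positive zeros of $w^{(d+1)}$. With $s=0$ these account for all
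$d+1$ roots of $L$.
\end{proof}

Up to a constant factor, $L(s)/s$ is the Laguerre polynomial $\mathcal L_d^{(1)}(s)$. Since
$1+\phi_i/M=(1-\phi_i/M)^{-1}+O(M^{-2})$, Theorem \ref{thm:location} also recovers the
asymptotic positions of all the roots found in \cite{BY}.

\section{Rough locations by Prony's method}\label{app:prony}

\begin{algorithm}\label{alg:prony}
Put $u_k=2\pi\imath k\,c_k(f)$. Find the polynomial $p(z)=\sum_{i=0}^Kp_iz^i$ with $p_K=1$
from the linear system
\begin{equation}\label{eq:prony}
\sum_{i=0}^Kp_i\,u_{M+m+i}=0,\qquad m=0,\dots,K-1.
\end{equation}
Return $\wh\xi_j=-\arg\wh\omega_j$, where $\wh\omega_1,\dots,\wh\omega_K$ are the roots of $p$.
\end{algorithm}

\begin{lem}\label{lem:prony}
For large $M$ the system \eqref{eq:prony} has a unique solution, and after renumbering
$|\wh\xi_j-\xi_j|\lesssim H/(BM)$.
\end{lem}

\begin{proof}
For $k\ge M$ we have $u_k=\sum_jA_{0,j}\omega_j^k+O(H/M)$. So the matrix of the system is
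\[
(u_{M+m+i})_{m,i=0}^{K-1}=W\operatorname{diag}(A_{0,j}\omega_j^M)\,W^T+O(H/M),
\qquad W=(\omega_j^m)_{m,j}.
\]
The Vandermonde matrix $W$ has entries of modulus one, and
$|\det W|=\prod_{i<j}|\omega_i-\omega_j|$ is bounded below in terms of $J$ and $K$. Hence
$W^{-1}=O(1)$, and for large $M$ the matrix of the system has an inverse of norm $O(1/B)$.

The coefficients of $p^*(z)=\prod_j(z-\omega_j)$ are $O(1)$, and they satisfy
\eqref{eq:prony} up to $O(H/M)$ because $p^*(\omega_j)=0$. Therefore the coefficients of
$p-p^*$ are $O(H/(BM))$, and so is $p(\omega_j)$. Lemma \ref{lem:roots}, applied to $p$ and
the points $\omega_j$, gives $|\wh\omega_j-\omega_j|\lesssim H/(BM)$. Taking arguments
finishes the proof.
\end{proof}

\end{document}
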